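\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec,hyperref}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}

\setlist[enumerate]{topsep=2pt,itemsep=2pt,label=\textup{(\roman*)}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\itshape}{\textup{\bfseries\thesubsection.}}{.5em}{}
\titleformat{\subsubsection}[runin]{\normalfont\itshape}{\textup{\bfseries\thesubsubsection.}}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{.5em}
\titlespacing*{\subsubsection}{0pt}{\topsep}{.5em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
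\newcommand{\kbar}{{\bar k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the bounded index theorem for $1$-motives}
\bigskip

{\large (with Litt's theorem as an application)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\textbf{Abstract.} Cadoret and Moonen proved that the image of Galois on the $\ell$-adic realization of a $1$-motive, and hence on the first cohomology of a variety, has bounded index in the $\Z_\ell$-points of its Zariski closure. We give a simpler proof. For abelian varieties we pass to an ultraproduct of the fields~$\F_\ell$, where the group theory comes down to Jordan's theorem and the existence of a zero weight. For the unipotent radical we add the Cartier dual to the $1$-motive and use the Kummer class of a single point. We also give a direct deduction of the uniform version of Litt's theorem on arithmetic representations.
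\end{quote}

\section*{Introduction}

\noindent
Let $X$ be a geometrically connected variety, with arbitrary singularities and not necessarily complete, over a finitely generated extension $k$ of~$\Q$. For a prime~$\ell$, write $\Gamma_\ell$ for the image of $\Gal(\kbar/k)$ acting on $\rH^1(X_\kbar,\Z_\ell)$, and $K_\ell$ for the group of $\Z_\ell$-points of its Zariski closure. The purpose of this note is to simplify the proof of the following theorem of Cadoret and Moonen~\cite{CM}.
\medskip

\noindent
\textbf{Theorem A.} \emph{Each $\Gamma_\ell$ is open in~$K_\ell$, and the indices $[K_\ell:\Gamma_\ell]$ have a bound independent of~$\ell$. This also holds for the representations $\rH^1_{\mathrm c}\bigl(X_\kbar,\Z_\ell(1)\bigr)$.}
\medskip

\noindent
As in~\cite{CM}, this follows from the same statement for arbitrary $1$-motives, Theorem~\ref{thm:Main} below. The original proof assembles several substantial theories. Cadoret's adelic open image theorem~\cite{Cadoret} gives the reduction to number fields. The derived group is handled by the results of Larsen--Pink~\cite{LP95} and Wintenberger~\cite{Wint} on reductive models over~$\Z_\ell$, and the abelian quotient by Shimura varieties and the Mumford--Tate conjecture for centres. The unipotent radical is handled by absolute Hodge cycles and Jossen's comparison theorems~\cite{Jossen}. For abelian varieties over number fields, Zywina~\cite{Zywina} later found a streamlined and effective proof. It uses the theory of Nori and Larsen--Pink on finite linear groups, and again passes through reductivity over~$\Z_\ell$.

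We use none of these results. Our arithmetic input, stated in~\ref{ssec:Input}, consists of Faltings's theorems in the form given to them by Masser and W\"ustholz, Serre's results on Frobenius tori and specialization, and algebraic Hecke characters; we also use the Lang--N\'eron theorem. There are two main simplifications. For an abelian variety, we do not construct an algebraic envelope of the image modulo each~$\ell$. We take one Zariski closure, over a field of characteristic~$0$, and all we have to prove about it is an equality of Lie algebras. For a $1$-motive, we do not determine the unipotent radical, which is delicate because of the deficient points of~\cite{JR}. We only determine the linear span of a Kummer cocycle. This span may be too large, as it contains the squares of elements of the Lie algebra. But on $M\oplus M^\vee$ the Lie algebra acts by skew-adjoint operators and the squares are self-adjoint, so the two can be separated. The bound that we obtain is not effective.

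Several ideas are borrowed. The comparison of groups with the same rank and commutant is due to Serre and Wintenberger~\cite{Wint}, the use of logarithms of elements of order~$\ell$ to Nori~\cite{Nori}, and lifting by $\ell$th powers to Serre~\cite{SerreAb}. Using Masser--W\"ustholz in place of inertia groups is Zywina's idea~\cite{Zywina}. Ultraproducts are used for related purposes in \cite{HP}, \cite{CHT} and~\cite{XY}. Lemma~\ref{lem:Kummer} and the use of a homothety follow the method of Bashmakov and Ribet~\cite{RibetKummer}.
\medskip

Now suppose $X$ is normal and geometrically integral. A continuous representation $\tau\colon\pi_1(X_\kbar)\to\GL_n(\Z_\ell)$ is called \emph{arithmetic} if it is a subquotient of the restriction of a continuous $\ell$-adic representation of $\pi_1(X_{k'})$, for some finite extension $k'/k$. The second result of~\cite{CM} makes a theorem of Litt~\cite{Litt} uniform in~$\ell$.
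\medskip

\noindent
\textbf{Theorem B.} \emph{There is an integer $N$, depending only on~$X$, such that for all~$\ell$ every arithmetic representation that is trivial modulo~$\ell^N$ is unipotent. For all sufficiently large~$\ell$, triviality modulo~$\ell$ is enough.}
\medskip

\noindent
Uniformity in~$\ell$ was also obtained by Litt~\cite{Litt2}, from Serre's theorem on homotheties. In Section~\ref{sec:Litt} we give a complete proof. It keeps Litt's weight filtration and his use of a homothety, but takes place in a matrix algebra, so that convergent group rings are not needed.

\subsection*{Notation and conventions.}
``Almost all'' means all but finitely many. For a group or module of matrices over~$\Z_\ell$, a bar denotes its image modulo~$\ell$. The commutant of a set of matrices is taken in the full matrix algebra. If $E$ is a finite product of number fields, $R_E$ is the $\Q$-torus $\mathrm{Res}_{E/\Q}\Gm$. We write $\chi_\ell$ for the cyclotomic character.

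\section{The index of the image of Galois}

\subsection{Notation.}
Let $k$ be finitely generated over~$\Q$ and let $M$ be a $1$-motive over~$k$ (\cite{Deligne}, Section~10). We denote by $\Gamma_\ell(M)$ the image of $\Gal(\kbar/k)$ in $\GL(T_\ell M)$ and by $G_\ell(M)$ its Zariski closure over~$\Q_\ell$. The group of $\Z_\ell$-points of the Zariski closure over~$\Z_\ell$ is
\[
K_\ell(M)=G_\ell(M)(\Q_\ell)\cap\GL(T_\ell M)\,.
\]
We omit $M$ when it is clear from the context.

\begin{theorem}\label{thm:Main}
For every~$\ell$ the group $\Gamma_\ell(M)$ is open in $K_\ell(M)$, and its index is bounded independently of~$\ell$.
\end{theorem}

Since $\Gamma_\ell$ is closed and $K_\ell$ is compact, openness is equivalent to finiteness of the index. An extension of~$k$ of degree~$e$ replaces $\Gamma_\ell$ and~$K_\ell$ by subgroups of index at most~$e$, so we are free to make finite extensions.

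\subsection{Results that we use.}\label{ssec:Input}
In (i)--(iv), $A\neq0$ is an abelian variety over~$k$, with $D=\End(A)$ and $n=2\dim A$.
\begin{enumerate}
\item\label{in:Faltings} (Faltings; \cite{FW}, Chapters IV and~VI, see also \cite{SZ}, Section~3.) The group $G_\ell$ acts semisimply, with commutant $D\otimes\Q_\ell$. For almost all~$\ell$ the Galois module $A[\ell]$ is semisimple, with commutant $D/\ell D$. If $k$ is a number field and $e$ is given, then outside one finite set of primes the last assertion holds for all $A_{k'}$ with $[k':k]\le e$ (Masser--W\"ustholz~\cite{MW}, Corollaries 1 and~2 and the final remark).

\item\label{in:Serre} (Serre~\cite{SerreRibet}; see also \cite{LP92}, Section~6, and~\cite{LP97}.) The rank~$r$ and the number of components of~$G_\ell$ are independent of~$\ell$, and $G_\ell$ contains the scalars. If $k$ is a number field, there is a place~$v$ of good reduction whose Frobenius eigenvalues generate a free abelian group of rank~$r$. Recall that for $v\nmid\ell$ a Frobenius element $\varphi_\ell\in\Gamma_\ell$ at~$v$ is semisimple, with characteristic polynomial in $\Z[t]$ independent of~$\ell$.

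\item\label{in:Hilbert} (Hilbert irreducibility; \cite{SerreRibet}.) Extend $A$ to an abelian scheme over a smooth $\Q$-variety with function field~$k$. For a closed point~$s$, specialization gives inclusions $\Gamma_\ell(A_s)\subset\Gamma_\ell(A)$. One can choose $s$ so that equality holds for $\ell=2$.

\item\label{in:Hecke} Let $k\subset\mathbb C$ be a number field. Use a basis of $\rH_1(A(\mathbb C),\Z)$ to identify $T_\ell A$ with~$\Z_\ell^n$ and $D$ with a subring of $M_n(\Z)$. Let $E$ be the centre of $D\otimes\Q$, let $L\subset\GL_{n,\Q}$ be the centralizer of~$D$, and let $\delta\colon L\to R_E$ be the determinant over~$E$. The resulting characters of $\Gal(\kbar/k)$ form an $E$-rational compatible system (\cite{RibetRM}, Theorem~2.1.2), so they come from an algebraic Hecke character (\cite{SerreAb},~\cite{Henniart}). In particular, there are a homomorphism $\theta\colon R_k\to R_E$ and an open subgroup $\prod_\ell O_\ell$ of $\prod_\ell(\mathcal O_k\otimes\Z_\ell)^\times$ such that $\theta(O_\ell)$ is a subgroup of finite index in $\delta(\Gamma_\ell)$ for every~$\ell$.

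\item\label{in:Chevalley} (Chevalley; \cite{Borel}, Corollary~7.9.) If a compact group $\Gamma\subset\GL_n(\Q_\ell)$ has Zariski closure~$G$, then $\Lie\Gamma$ contains $[\Lie G,\Lie G]$.

\item\label{in:Jordan} (Jordan.) A subgroup of $\GL_n(\F_\ell)$ of order prime to~$\ell$ has an abelian subgroup whose index is bounded in terms of~$n$. (Such a group lifts to characteristic~$0$.)
\end{enumerate}

The following lemma will be applied twice.

\begin{lemma}\label{lem:Zero}
Let $H$ be a connected reductive group in characteristic~$0$, with maximal torus~$T$. Let $W'\subset W$ be representations of~$H$ on which the centre acts trivially. If $\dim W^T\le\dim (W')^T$, then $W'=W$.
\end{lemma}

\begin{proof}
We may work over an algebraically closed field. The hypothesis says that $0$ is not a weight of $W/W'$. But an irreducible representation on which the centre acts trivially has its highest weight in the root lattice, and therefore has $0$ as a weight (\cite{Humphreys}, 21.3).
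\end{proof}

\subsection{Abelian varieties.}\label{ssec:AV}
We first prove the theorem for an abelian variety $A\ne0$. By~\ref{ssec:Input}\ref{in:Serre} we may assume that all $G_\ell$ are connected. They are then reductive, and all endomorphisms of~$A_\kbar$ are defined over~$k$, by~\ref{ssec:Input}\ref{in:Faltings}.

\subsubsection{}
We reduce to the case of a number field. Take $s$ as in~\ref{ssec:Input}\ref{in:Hilbert}. Connectedness, the rank and the dimension of the commutant can all be read off at $\ell=2$. Hence, for every~$\ell$, the groups $G_\ell(A_s)\subset G_\ell(A)$ are connected reductive with the same rank and the same commutant. The centre of $G_\ell(A_s)$ thus acts trivially on $\Lie G_\ell(A)$, and Lemma~\ref{lem:Zero}, applied to the two Lie algebras, gives $G_\ell(A_s)=G_\ell(A)$. So
\[
\Gamma_\ell(A_s)\subset\Gamma_\ell(A)\subset K_\ell(A)=K_\ell(A_s)\,,
\]
and it is enough to treat~$A_s$. For the rest of~\ref{ssec:AV}, $k$ is a number field.

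\subsubsection{}
Next we deal with the determinant. In the notation of~\ref{ssec:Input}\ref{in:Hecke}, let $C$ be the image of~$\theta$ and let $c=\dim C$. As $O_\ell$ is Zariski dense in~$R_k$ and $G_\ell$ is connected, $\delta(G_\ell)=C_{\Q_\ell}$. Choose $\theta'\colon C\to R_k$ such that $\theta\theta'$ is the $e$th power map for some $e\geq1$. After replacing $\theta'$ by a power, we may assume that for every~$\ell$ it sends the maximal compact subgroup $C_\ell$ of $C(\Q_\ell)$ into~$O_\ell$. Then
\[
C_\ell^{\,e}\subset\delta(\Gamma_\ell)\subset\delta(K_\ell)\subset C_\ell\,.
\]
The group $C_\ell$ is the product of $\Z_\ell^c$ and a finite group, and at most $e^c$ of its elements are killed by~$e$. Hence $[\delta(K_\ell):\delta(\Gamma_\ell)]\le e^{2c}$. It remains to bound $[K'_\ell:\Gamma'_\ell]$, where $\Gamma'_\ell$ and~$K'_\ell$ are the kernels of~$\delta$ on $\Gamma_\ell$ and~$K_\ell$.

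The centre of~$G_\ell$ lies in the torus $R_E\subset L$, on which $\delta$ has finite kernel. So $G_\ell^\der$ is the identity component of $G_\ell\cap\Ker\delta$, and it has rank $r-c$. By~\ref{ssec:Input}\ref{in:Chevalley}, the index $[K'_\ell:\Gamma'_\ell]$ is finite for every~$\ell$.

\subsubsection{}\label{sssec:Lift}
Let $\ell>2n$. Put $\fg_\ell=\Lie(G_\ell^\der)\cap M_n(\Z_\ell)$, and let $\fs_\ell\subset M_n(\F_\ell)$ be the span of the matrices
\[
\log u=-\sum_{0<j<n}(1-u)^j/j\,,\qquad u\in\bar\Gamma'_\ell\ \text{unipotent.}
\]
\emph{Then $\fs_\ell\subset\bar\fg_\ell$, and in case of equality $[K'_\ell:\Gamma'_\ell]=[\bar K'_\ell:\bar\Gamma'_\ell]$.}

To see this, let $K'_\ell(i)$ be the kernel of reduction modulo~$\ell^i$, for $i\ge1$. Taking logarithms shows that $1+\ell^ix\mapsto\bar x$ embeds $K'_\ell(i)/K'_\ell(i+1)$ in~$\bar\fg_\ell$. If $\gamma\in\Gamma'_\ell$ has unipotent reduction, then $(\gamma-1)^\ell\equiv0\bmod\ell^2$ because $\ell>2n$. The binomial formula gives $\gamma^\ell\equiv1+\ell\log\bar\gamma\bmod\ell^2$, and hence
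\[
\gamma^{\ell^i}\equiv1+\ell^i\log\bar\gamma\mod\ell^{i+1}\qquad(i\geq1)\,.
\]
So the image of $\Gamma'_\ell\cap K'_\ell(i)$ in~$\bar\fg_\ell$ contains~$\fs_\ell$ for every~$i$. If $\fs_\ell=\bar\fg_\ell$, it follows that the closed subgroup $\Gamma'_\ell$ contains $K'_\ell(1)$.

\subsubsection{}
Suppose that $[K'_\ell:\Gamma'_\ell]$ tends to infinity along some infinite set of primes, and fix a non-principal ultrafilter on this set. We say that a statement holds for \emph{most}~$\ell$ if it holds on a member of the ultrafilter. The ultraproduct~$F$ of the fields~$\F_\ell$ has characteristic~$0$. We denote the ultraproduct of a family of matrices, or of sets of matrices, by replacing the index~$\ell$ by~$*$. By \L o\'s's theorem, a first-order statement about such objects holds over~$F$ if and only if it holds for most~$\ell$.

Let $H\subset\GL_{n,F}$ be the identity component of the Zariski closure of~$\bar\Gamma_*$. The group $\bar\Gamma_*\cap H(F)$ is dense in~$H$, has finite index in~$\bar\Gamma_*$, and is cut out in it by finitely many polynomial equations. It is therefore an ultraproduct of subgroups of a fixed index in the groups~$\bar\Gamma_\ell$. By the theorem of Masser and W\"ustholz it acts semisimply with commutant $D\otimes F$. Thus $H$ is reductive with commutant $D\otimes F$, and its centre~$Z$ lies in~$R_{E,F}$.

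The subgroup $\delta^{-1}(C)\subset\GL_{n,\Q}$ is defined by equations with integer coefficients. These hold on every~$\Gamma_\ell$, hence on~$H$. As $\delta$ has finite kernel on~$Z$, we get $\dim Z\le c$. On the other hand, let $\varphi_\ell$ be as in~\ref{ssec:Input}\ref{in:Serre}. The element $\bar\varphi_*$ has the same characteristic polynomial as the~$\varphi_\ell$ and is killed by its squarefree part. So it generates a dense subgroup of a torus of dimension~$r$. Let $T$ be a maximal torus of~$H$ containing it, and put $S=H^\der$. Then
\[
\dim(\Lie S)^T=\dim T-\dim Z\ge r-c\,.
\]

\subsubsection{}
\emph{We claim that $\fs_*=\Lie S=\bar\fg_*$.}

The space $\fs_*$ has a basis $x_1,\dots,x_d$ consisting of logarithms of unipotent elements $u_1,\dots,u_d$ of~$\bar\Gamma'_*$. As $F$ has characteristic~$0$, the $x_i$ are nilpotent elements of $\Lie H$, so they lie in $\Lie S$. Being stable under~$\bar\Gamma_*$, the space $\fs_*$ is an ideal of $\Lie S$.

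Let $\fz_\ell$ be the commutant of~$\fs_\ell$. The unipotent elements of~$\bar\Gamma'_\ell$ commute with~$\fz_\ell$, so $\bar\Gamma'_\ell$ acts on~$\fz_\ell$ by conjugation through a group of order prime to~$\ell$. By Jordan's theorem, a subgroup of finite index in~$\bar\Gamma'_*$ acts on~$\fz_*$ through an abelian group. The Zariski closure of this subgroup contains~$S$, since $S$ is connected and $\bar\Gamma'_*$ contains all commutators of~$\bar\Gamma_*$. As $S$ is perfect, it acts trivially on~$\fz_*$. The ideal of $\Lie S$ complementary to~$\fs_*$ lies in~$\fz_*$; it is therefore central, hence zero. This proves the first equality.

For the second, note that $\varphi_\ell$ generates a dense subgroup of a maximal torus of~$G_\ell$, so its fixed vectors in~$\fg_\ell$ form a module of rank $r-c$. The operator $\Ad\varphi_\ell$ is semisimple with eigenvalues independent of~$\ell$. It is thus killed by a polynomial $(t-1)Q(t)\in\Z[t]$ independent of~$\ell$, with $Q(1)\neq0$. For $\ell\nmid Q(1)$, the operator $Q(\Ad\varphi_\ell)/Q(1)$ is a projector onto the fixed vectors, both in~$\fg_\ell$ and in~$\bar\fg_\ell$. Hence the fixed space of~$\bar\varphi_*$ in~$\bar\fg_*$ has dimension $r-c$, and
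\[
\dim\bar\fg_*^{\,T}\le r-c\le\dim(\Lie S)^T\,.
\]
The space $\bar\fg_*$ is stable under~$H$ and contains $\fs_*=\Lie S$. It commutes with~$D$, so $Z$ acts trivially on it. The claim now follows from Lemma~\ref{lem:Zero}.

\subsubsection{}
By the claim and~\ref{sssec:Lift}, we have $[K'_\ell:\Gamma'_\ell]=|\bar K'_\ell|/|\bar\Gamma'_\ell|$ for most~$\ell$. We finish by comparing both orders with~$\ell^d$.

The group $\bar K'_*$ is contained in the normalizer~$\mathcal N$ of $\bar\fg_*=\Lie S$ in $(\Ker\delta)_F$. Since derivations of $\Lie S$ are inner, $\Lie\mathcal N$ is the sum of $\Lie S$ and its centralizer in $\Lie\mathcal N$. An element of this centralizer commutes with $S$ and~$D$, hence with $H=SZ$. So it lies in $E\otimes F$, on which the differential of~$\delta$ is injective, and it is zero. Thus $\dim\mathcal N=d$. By Noether normalization there is a morphism $\mathcal N\to\mathbb A^d$ whose fibres have at most $b$ points, for some integer~$b$. Hence $|\bar K'_\ell|\le b\ell^d$ for most~$\ell$.

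The polynomial map $(t_1,\dots,t_d)\mapsto\exp(t_1x_1)\cdots\exp(t_dx_d)$ has injective differential at the origin. So its restriction to the complement of some hypersurface in~$\mathbb A^d$ has fibres with at most $b'$ points, for some integer~$b'$. For most~$\ell$ the same is true of the corresponding map
\[
\F_\ell^d\to\bar\Gamma'_\ell\,,\qquad(t_1,\dots,t_d)\mapsto u_{1,\ell}^{t_1}\cdots u_{d,\ell}^{t_d}\,.
\]
A hypersurface of fixed degree has $O(\ell^{d-1})$ points, so $|\bar\Gamma'_\ell|\ge\ell^d/2b'$ for most~$\ell$. It follows that $[K'_\ell:\Gamma'_\ell]\le2bb'$ for most~$\ell$. This contradiction proves the theorem for abelian varieties.

\subsection{Split $1$-motives.}\label{ssec:Split}
We return to a finitely generated field~$k$. Write $M=[Y\to J]$, with $J$ an extension of an abelian variety~$A$ by a torus~$T$. We may assume that $Y$ is constant and $T$ is split, and also that $J\neq0$, since otherwise the representation is trivial. Let $\tilde M=Y\oplus A\oplus T$ be the graded of~$M$ for the weight filtration.

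If $A\ne0$, the multiplier of a polarization is a character of $G_\ell(A)$ that induces~$\chi_\ell$. So $G_\ell(\tilde M)\to G_\ell(A)$ is an isomorphism, which identifies the groups~$\Gamma_\ell$ and the groups~$K_\ell$. If $A=0$, then $G_\ell(\tilde M)=\Gm$ and $\Gamma_\ell(\tilde M)$ is the image of~$\chi_\ell$, whose index in~$\Z_\ell^\times$ is at most $[k\cap\bar\Q:\Q]$. Thus the theorem holds for~$\tilde M$.

In both cases $G_\ell(\tilde M)$ has a character~$\mu$ inducing~$\chi_\ell$. It also contains the elements $w(a)$ that act as $1,a,a^2$ on the realizations of $Y,A,T$, and $\mu(w(a))=a^2$. Since the index is bounded, there is an integer $m\geq1$ such that
\begin{equation}\label{eq:Homothety}
w(a^m)\in\Gamma_\ell(\tilde M)\qquad\text{for all $\ell$ and all $a\in\Z_\ell^\times$.}
\end{equation}

To pass from $\tilde M$ to~$M$ we need one lemma of Kummer theory.

\begin{lemma}\label{lem:Kummer}
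Let $J$ be an extension of an abelian variety~$A$ by a split torus~$T$ over~$k$, and suppose that $P\in J(k)$ generates a Zariski dense subgroup. Then for almost all~$\ell$, the values of any cocycle representing the Kummer class of~$P$ in $\rH^1(k,T_\ell J)$ span~$T_\ell J$.
\end{lemma}

\begin{proof}
If $B$ is an abelian variety or~$\Gm$, then $B(k)$ is the product of a finite group and a free abelian group; in the first case this is the Lang--N\'eron theorem. So if $\Xi$ is a finitely generated abelian group, the cokernel of any homomorphism $\epsilon\colon\Xi\to B(k)$ has finite torsion, and
\begin{equation}\label{eq:MW}
\epsilon^{-1}\bigl(\ell B(k)\bigr)=\Ker\epsilon+\ell\,\Xi\qquad\text{for almost all~$\ell$.}
\end{equation}

Let $\ell$ be large. The span of the values of a cocycle is Galois stable. If it is not all of~$T_\ell J$, the class of~$P$ vanishes in some simple quotient of~$J[\ell]$. If $T[\ell]$ maps to zero in this quotient, the quotient embeds in the semisimple module~$A[\ell]$; otherwise it is isomorphic to $\Gm[\ell]$. We obtain a non-zero equivariant map $f\colon J[\ell]\to B[\ell]$ that kills the class of~$P$, where either $B=A$ and $f$ factors through~$A[\ell]$, or $B=\Gm$.

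The map $f$ is induced by some $h\in\Hom(J,B)$. For $B=A$ this is~\ref{ssec:Input}\ref{in:Faltings}. For $B=\Gm$, the group $\Hom(J,\Gm)$ is the kernel of the map $X^*(T)\to A^\vee(k)$ that classifies~$J$, and Cartier duality gives an exact sequence
\[
A^\vee(k)[\ell]\to\Hom_{\Gal}\bigl(J[\ell],\Gm[\ell]\bigr)\to X^*(T)/\ell\to A^\vee(k)/\ell\,.
\]
The first term is zero for large~$\ell$, so the assertion follows from~\eqref{eq:MW}.

Now $h(P)\in\ell B(k)$. Evaluation at~$P$ is injective on $\Hom(J,B)$, by density. So \eqref{eq:MW} gives $h\in\ell\Hom(J,B)$, contradicting $f\neq0$.
\end{proof}

\subsection{Arbitrary $1$-motives.}
We keep the assumptions of~\ref{ssec:Split}. The Cartier dual $M^\vee$ has realization $\Hom(T_\ell M,\Z_\ell(1))$. The map $g\mapsto\bigl(g,\mu(g)\,{}^{t}g^{-1}\bigr)$ therefore identifies the groups $\Gamma_\ell$, $G_\ell$, $K_\ell$ of~$M$ with those of $M\oplus M^\vee$. We replace $M$ by $M\oplus M^\vee$. Then $V=T_\ell M$ carries a perfect symmetric form $\psi\colon V\times V\to\Z_\ell(1)$, which $G_\ell$ preserves up to the factor~$\mu$.

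\subsubsection{}
Let $U$ be the kernel of $G_\ell(M)\to G_\ell(\tilde M)$, and put $\Gamma^{\mathrm u}=\Gamma_\ell\cap U$ and $K^{\mathrm u}=K_\ell\cap U$. Elements of $\Lie U$ are skew-adjoint for~$\psi$ and lower the weight filtration, so any product of three of them is zero. We have
\[
[K_\ell(M):\Gamma_\ell(M)]\le[K^{\mathrm u}:\Gamma^{\mathrm u}]\cdot[K_\ell(\tilde M):\Gamma_\ell(\tilde M)]\,.
\]
An element of $\Lie G_\ell$ lifting the derivative of~$w$ acts on $\Lie U$ with eigenvalues in $\{1,2\}$. Hence $\Lie U\subset[\Lie G_\ell,\Lie G_\ell]$, and $[K^{\mathrm u}:\Gamma^{\mathrm u}]$ is finite for every~$\ell$, by~\ref{ssec:Input}\ref{in:Chevalley}. It now suffices to show that $K^{\mathrm u}=\Gamma^{\mathrm u}$ for almost all~$\ell$.

\subsubsection{}
Let $\ell$ be large, and in particular odd. By the Campbell--Hausdorff formula, $\fn=\log\Gamma^{\mathrm u}$ is a $\Z_\ell$-module, and we have just seen that it spans $\Lie U$.

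By~\eqref{eq:Homothety}, some $z\in\Gamma_\ell$ lifts $w(\zeta)$, where $\zeta^{\ell-1}=1$ and $\zeta^2\neq1$. Replacing $z$ by $\lim z^{\ell^j}$, we may assume $z^{\ell-1}=1$. Its eigenspaces for $1,\zeta,\zeta^2$ give a splitting $V=V_0\oplus V_1\oplus V_2$ of the weight filtration, with $V_1\oplus V_2=T_\ell J$. Since $\mu(z)=\zeta^2$, the form~$\psi$ puts $V_0$ and~$V_2$ in perfect duality.

The element $w(\zeta)$ is central in $\Gamma_\ell/\Gamma^{\mathrm u}$, and $\Gamma^{\mathrm u}$ is a pro-$\ell$ group. By the Schur--Zassenhaus theorem, every conjugate of~$z$ in~$\Gamma_\ell$ is therefore conjugate to~$z$ under~$\Gamma^{\mathrm u}$. So $\Gamma_\ell=\Gamma^{\mathrm u}\cdot\Gamma^z$, where $\Gamma^z$ is the centralizer of~$z$. As $Y$ is constant, $\Gamma^z$ acts trivially on~$V_0$.

\subsubsection{}
A basis $y_1,\dots,y_s$ of~$Y$ gives a point $P\in J^s(k)$ and an identification $\Hom(V_0,T_\ell J)=T_\ell(J^s)$. The Kummer class of~$P$ is represented by the cocycle
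\[
\xi(\gamma)=(\gamma-1)|_{V_0}\,.
\]
\emph{For almost all~$\ell$, the span~$\Lambda$ of the values of~$\xi$ is a direct summand of the $\Z_\ell$-module $T_\ell(J^s)$.}

Indeed, let $J'$ be the identity component of the Zariski closure of~$\Z P$, choose $e\geq1$ with $eP\in J'(k)$, and suppose $\ell\nmid e$. Then $e\xi(\gamma)=\xi'(\gamma)+(\gamma-1)t$, where $t\in T_\ell(J^s)$ and $\xi'$ is a Kummer cocycle of~$eP$ with values in~$T_\ell J'$. Evaluating at a Galois element with image~$z$ gives $(z-1)t\in T_\ell J'$. As $z-1$ is bijective on both $T_\ell(J^s)$ and~$T_\ell J'$, we have $t\in T_\ell J'$. So $e\xi$ is itself a Kummer cocycle of $eP\in J'(k)$. Lemma~\ref{lem:Kummer} gives $\Lambda=T_\ell J'$, which is a direct summand.

\subsubsection{}
Let $g\in K^{\mathrm u}$ and put $y=\log g\in\End(V)$. For $x\in\fn$ we have
\[
x|_{V_0}=\tfrac12\bigl(\xi(\exp x)-\xi(\exp(-x))\bigr)\in\Lambda\,.
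\]
A non-zero multiple of~$y$ lies in~$\fn$ and $\Lambda$ is a direct summand, so $y|_{V_0}\in\Lambda$. On the other hand, since $\Gamma_\ell=\Gamma^{\mathrm u}\cdot\Gamma^z$, every value of~$\xi$ has the form $(x+x^2/2)|_{V_0}$ with $x\in\fn$. Hence
\[
(y-x)|_{V_0}=q|_{V_0}
\]
for some $x\in\fn$ and some linear combination~$q$ of squares of elements of~$\fn$.

Here $y-x$ is skew-adjoint and $q$ is self-adjoint. The bilinear form $\psi\bigl((y-x)a,b\bigr)=\psi(qa,b)$ on~$V_0$ is thus both skew-symmetric and symmetric, so it is zero. As $q(V_0)\subset V_2$, it follows that $q$ vanishes on~$V_0$, and then so does $y-x$. Since $y-x$ lowers the weight filtration, its image now lies in~$V_2$. By skew-adjointness this image is orthogonal to~$V_0$, so it is zero. Therefore $g=\exp x\in\Gamma^{\mathrm u}$. This proves Theorem~\ref{thm:Main}.\qed

\begin{corollary}
Theorem~A holds.
\end{corollary}

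\begin{proof}
The assertion does not change if we dualize the representation. The dual of $\rH^1(X_\kbar,\Z_\ell)$ is the realization of the $1$-motive $\Alb^-(X)$ (\cite{BS}, Corollary~5.3.2 and Section~7.2), so Theorem~\ref{thm:Main} gives the first statement.

For the second, choose a compactification $\bar X$ of~$X$, and let $X'$ be obtained by gluing two copies of~$\bar X$ along $\bar X\setminus X$. One copy of~$\bar X$ is a closed retract of~$X'$ with complement~$X$. So $\rH^1_{\mathrm c}(X_\kbar,\Z_\ell(1))$ is the kernel of $\rH^1(X'_\kbar,\Z_\ell(1))\to\rH^1(\bar X_\kbar,\Z_\ell(1))$. By the Kummer sequence, it is the Tate module of the algebraic group $\Ker(\Pic^0_{X'/k}\to\Pic^0_{\bar X/k})$. The identity component of this group, modulo its unipotent part, is a semi-abelian variety with the same Tate modules, and we apply Theorem~\ref{thm:Main} to it.
\end{proof}

\section{Litt's theorem, uniformly in~$\ell$}\label{sec:Litt}

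\subsection{}
Let $X$ be a normal, geometrically integral variety over a finitely generated extension $k$ of~$\Q$, and write $\pi=\pi_1(X_\kbar)$. We prove the following form of Theorem~B. It allows $N=8m+1$ for all~$\ell$, and $N=1$ for $\ell\ge4m+2$.

\begin{theorem}
There is an integer $m\geq1$, depending only on~$X$, such that for every prime~$\ell$ and every integer $N>4m\ell/(\ell-1)^2$, each arithmetic representation $\tau\colon\pi\to\GL_n(\Z_\ell)$ that is trivial modulo~$\ell^N$ is unipotent.
\end{theorem}

\subsection{}
We may enlarge~$k$. By Bertini's theorem (\cite{Litt}, Section~4.1), some smooth curve maps to~$X$ with a surjection on geometric fundamental groups. So we may assume that $X$ is a smooth curve whose base point and points at infinity are rational. Then $\pi_1(X)=\pi\rtimes\Gal(\kbar/k)$. Let $\bar X$ be the smooth completion, and let $m$ be as in~\eqref{eq:Homothety} for $\Jac(\bar X)\times\Gm$.

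Put $\alpha=a^m$, where $a$ is a topological generator of~$\Z_\ell^\times$, or $a=5$ if $\ell=2$. There is a $\sigma\in\Gal(\kbar/k)$ that acts as~$\alpha$ on $T_\ell\Jac(\bar X)$ and satisfies $\chi_\ell(\sigma)=\alpha^2$. The order of~$\alpha$ modulo~$\ell^e$ is at least $(\ell-1)\ell^{e-1}/2m$. Summing over $e\ge1$, we find for the $\ell$-adic valuation~$v$ that
\begin{equation}\label{eq:Sum}
\sum_{i=1}^t v(\alpha^i-1)\le\kappa t\quad\text{for all $t\geq1$,}\qquad\text{where }\kappa=\frac{2m\ell}{(\ell-1)^2}<\frac N2\,.
\end{equation}

\subsection{}
By inducing to $\pi_1(X)$ and semisimplifying, we find a semisimple $\Q_\ell$-representation of $\pi_1(X)$ in which all constituents of $\tau\otimes\Q_\ell$ occur. Its restriction to the normal subgroup~$\pi$ is semisimple. Let $W$ be the sum of those irreducible $\pi$-submodules that have a stable lattice on which $\pi$ acts trivially modulo~$\ell^N$. Then $W$ is stable under~$\pi_1(X)$, contains every constituent of $\tau\otimes\Q_\ell$, and itself has such a lattice~$W_0$. It suffices to show that $\pi$ acts trivially on~$W$.

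Give $g\in\pi$ weight~$2$ if it lies in an inertia group at infinity, and weight~$1$ otherwise. For $j\ge1$, let $I_j\subset\End(W)$ be the $\Z_\ell$-span of the products $(g_1-1)\cdots(g_s-1)$ of total weight at least~$j$. Then $I_j\subset\ell^{\lceil Nj/2\rceil}\End(W_0)$, and $I_j$ is stable under the action of~$\sigma$ by conjugation.

The homomorphism $\pi\to I_1/I_2$ given by $g\mapsto g-1$ factors through $T_\ell\Jac(\bar X)$. So $\sigma(g-1)\equiv\alpha(g-1)\bmod I_2$. If $g$ has weight~$2$, then $\sigma(g)$ acts on~$W$ as a $\pi$-conjugate of~$g^{\alpha^2}$, and the binomial series gives $\sigma(g-1)\equiv\alpha^2(g-1)\bmod I_3$. Taking products, we obtain
\begin{equation}\label{eq:Shift}
(\sigma-\alpha^j)\,I_j\subset I_{j+1}\qquad(j\ge1)\,.
\end{equation}

\subsection{}
Suppose that $\pi$ acts non-trivially on~$W$. Then $B=\Q_\ell I_1$ is a non-zero two-sided ideal of the semisimple algebra generated by~$\pi$ in $\End(W)$. So $B^2=B$, and every $I_j$ is a lattice in~$B$. Choose a non-zero linear map $\lambda\colon B\to\bar\Q_\ell$ with $\lambda\circ\sigma=\beta\lambda$ for some $\beta\in\bar\Q_\ell$. Let $v_j$ be the minimum of $v\circ\lambda$ on~$I_j$. By the inclusion above and~\eqref{eq:Shift},
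\[
v_j\ge Nj/2-O(1)\qquad\text{and}\qquad v_{j+1}\le v_j+v(\beta-\alpha^j)\,.
\]
As $\alpha$ has infinite order, there is a~$j_0\geq 1$ with $\beta\ne\alpha^j$ for all $j\ge j_0$. The sequence $v(\beta-\alpha^j)$, for $j\geq j_0$, is either unbounded or periodic. In both cases there are infinitely many~$t$ such that $v(\beta-\alpha^j)\le v(\beta-\alpha^t)$ for $j_0\le j<t$. For such $t$ and~$j$,
\[
v(\beta-\alpha^j)\le v(\alpha^t-\alpha^j)=v(\alpha^{t-j}-1)\,.
\]
So \eqref{eq:Sum} gives $v_t\le v_{j_0}+\kappa t$ for infinitely many~$t$. Since $\kappa<N/2$, this contradicts the lower bound for~$v_t$, and the theorem follows.\qed

\end{document}
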